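\documentclass[10pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\defn}{\triangleq}
\newcommand{\mcf}[1]{\mathcal{#1}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{define}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Equal-image-size source partitioning:\\
A short proof by smoothing and pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the equal-image-size source
partitioning theorem of Graves and Wong. That theorem splits a nearly uniform
source into $o(n^2)$ subsets on which minimum image sizes agree in exponent with
conditional output entropies, simultaneously for several discrete memoryless
channels and for all groups of messages. We label each source sequence by the
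means of a few smoothed log-probabilities, group the sequences by label, and
prune the groups where they are thin. A single number then controls both the
image size and the entropy. The proof uses neither the blowing up lemma nor any
earlier result on image sizes. It also gives more than the original statement:
no message is exceptional, the error term is explicit, and $n$ subsets suffice.
\end{abstract}

\section{Introduction}

An $\eta$-image of a set $A\subseteq\mcf{X}^n$ over a discrete memoryless channel
(DMC) is a set of output sequences that is hit with probability at least $\eta$
from every input in $A$. Decoding regions are images, so counting them bounds the
rate of a code even when its error probability is large. Such bounds are hard to
evaluate until the minimum image sizes have been converted into entropies. For
an arbitrary $A$ with the uniform distribution, the conversion fails: a tiny part
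of $A$ can determine the image size while contributing almost nothing to the
output entropy.

Graves and Wong~\cite[Theorem~18]{GW15} showed that the conversion becomes valid
once $A$ is cut into $o(n^2)$ subsets. One partition serves any fixed number of
channels, and it also serves the subsets of $A$ selected by any group of
messages. From this they derived versions of Fano's inequality for codes with
non-vanishing error probability.

Our contribution is a simpler proof of their theorem. It consists of one
counting lemma, two short lemmas on a single channel, and one construction that
treats all channels and all groups of messages together. Apart from basic
properties of entropy, its only analytic ingredient is the bounded differences
inequality, whose proof we include.

The paper is arranged as follows. Section~\ref{sec:background} reviews earlier
work and identifies the ideas that we borrow. Section~\ref{sec:preview} outlines
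the argument. The counting lemma is in Section~\ref{sec:partition}, the two
channel lemmas are in Section~\ref{sec:lemmas}, and the theorem is stated and
proved in Section~\ref{sec:mt}. Section~\ref{sec:fanos} recovers the main
application, and Section~\ref{sec:conclusion} concludes.

\subsection{A note on notation}

All channel alphabets are finite, $\log$ has base $2$, and
$[i:j]\defn\{i,\dots,j\}$. We fix $K\ge1$ DMCs $P_{Y_1|X},\dots,P_{Y_K|X}$ and a
number $J\ge 0$ of messages $M_1,\dots,M_J$. For $S\subseteq[1:J]$ we put
$M_S\defn(M_j)_{j\in S}$, with $M_\emptyset$ constant. A set
$B\subseteq\mcf{Y}^n$ is an \emph{$\eta$-image} of $A$ if
$P^n_{Y|X}(B|x^n)\ge\eta$ for all $x^n\in A$, and $g^n_{Y|X}(A,\eta)$ is the least
size of such a set. A distribution is \emph{$\gamma$-uniform} on $A$ if its
support is $A$ and any two points of $A$ have probabilities within a factor
$\gamma$ of each other. Values of probability zero are dropped from index sets.

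\section{Background}\label{sec:background}

\subsection{Earlier partitioning arguments}

Image sizes and the blowing up lemma go back to Ahlswede, G\'acs and
K\"orner~\cite{AGK}; see~\cite[Chs.~5, 6, 15]{CK}. Equating image sizes with
entropies by partitioning the source was proposed in~\cite{GW14} and extended to
several messages in~\cite{GW15}.

The proof in~\cite{GW15} slices the entropy spectrum of the output. It compares
images with quasi-images, using the blowing up lemma, to extract one good subset
for one channel. It then shows that large subsets of a good set remain good,
inducts over the channels with a hierarchy of accuracies, and exhausts the
source. Finally it repeats all this inside every message set, merges and
intersects the resulting partitions, controls the messages that the intersection
damages, and exhausts the source a second time.

Graves and Wong later reworked the method in~\cite{GW18}, where the conclusion is
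concentration of the entropy spectrum on the subsets. That argument also relies
on quasi-images and the blowing up lemma, carves out stable subsets one at a
time, and handles the messages in a separate theorem. These are the closest
proofs known to us. We keep from them the device of repeating a construction on
the part of the source that is left over. More recently, Cao~\cite{Cao} has
studied a different question, namely the second-order cost of merging the images
of the parts of a partition.

\subsection{Concentration and regularization}

Each of our tools has a precedent. Polyanskiy and
Verd\'u~\cite[Section~III]{PV} observed that, for a DMC without zero entries,
$\log P_{Y^n}$ is Lipschitz in the Hamming metric and so concentrates given any
input. To allow zero entries we first resample each output letter with a small
probability. Smoothing of this kind was developed as a replacement for blowing up
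by Liu, van Handel and Verd\'u~\cite{LvHV}, who combine it with reverse
hypercontractivity; we need only a pointwise bound. Partitioning a finite set so
that the fibers of several maps become nearly equal in size is the subject of
Alon et al.~\cite{ANSTV}, and our treatment of the messages is in that spirit.
The pruning step is the familiar way of finding a subgraph of large minimum
degree. What we add is the choice of label that lets these tools prove the
partitioning theorem directly.

\section{Preview of main results}\label{sec:preview}

Consider first one channel and no messages. Let $f$ be a smoothed version of
$-\log P_{Y^n}$, and give each input $x^n$ the score $\E[f(Y^n)|X^n=x^n]$. Let
$C$ be a set of inputs whose scores are all close to $b$. From every input in
$C$, the output falls with high probability in $\{f\approx b\}$, a set of at most
about $2^b$ sequences. So the log image size of $C$ and its output entropy are at
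most about $b$. If $C$ is not too improbable, conditioning on $C$ cannot raise
output probabilities much above $2^{-f}$. Then both quantities are also at least
about $b$.

With messages, we compute one score for each channel and each $S\subseteq[1:J]$,
using the output distribution given $M_S$. The only new requirement is that $C$
be not too improbable \emph{within each set $\{M_S=m\}$ that it meets}. Pruning
enforces this at little cost. The outcome is a finite-length statement,
Lemma~\ref{lem:main}. The theorem of Graves and Wong, Theorem~\ref{thm:main}
below, follows by choosing its parameters.

\section{Partitioning index and pruning}\label{sec:partition}

It costs nothing to allow messages that are not determined by the codeword, so we
work in the following setting.

\begin{define}\label{def:source}
A \emph{source} is a random variable $Z$ with finite support $\Omega$ such that
$X^n$ and $M_1,\dots,M_J$ are functions of $Z$. Given $Z$, the output $Y_k^n$ has
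distribution $P^n_{Y_k|X}(\cdot|X^n)$. A \emph{partitioning index} is any function
$V$ of $Z$. We write $\mcf{M}_S(v)$ for the support of $M_S$ given $V=v$, and
$A_{M_S=m,V=v}$ for the support of $X^n$ given $M_S=m$ and $V=v$.
\end{define}

The setting of~\cite[Theorem~18]{GW15} is the case $Z=X^n$, $\Omega=A$, in which
these notions agree with those used there.

\begin{lemma}[Pruning]\label{lem:prune}
Let $P$ be a distribution on a finite set $\Omega$, and let $\theta>0$. Suppose we
are given a partition of $\Omega$ into at most $N$ \emph{classes}, and $r$ further
partitions of $\Omega$, whose members we call \emph{fibers}. Then there is
$\Omega'\subseteq\Omega$ with $P(\Omega\setminus\Omega')\le rN\theta$ such that,
for every class $C$ and every fiber $F$, the set $\Omega'\cap C\cap F$ is empty
or has probability at least $\theta P(F)$.
\end{lemma}
\begin{IEEEproof}
Start with $\Omega'=\Omega$. While some pair $(C,F)$ violates the conclusion,
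delete $C\cap F$ from $\Omega'$. Each pair is used at most once, and removes
probability less than $\theta P(F)$. These bounds sum to at most $rN\theta$.
\end{IEEEproof}

\section{Image size bounds}\label{sec:lemmas}

In this section we fix one DMC $P_{Y|X}$, an integer $L\ge2$ and a real number
$c\ge\log(L\abs{\mcf{Y}})$, so that $c\ge1$. We put
\begin{equation}\label{eq:par}
\Delta\defn\frac{nc}{L},\qquad \beta\defn 2e^{-n/(2L^2)} .
\end{equation}
All errors will be multiples of $\Delta$. Note that
$\log(1/\beta)\le n/L\le\Delta$.

\begin{lemma}[Smoothing]\label{lem:smooth}
For every distribution $p$ on $\mcf{Y}^n$ there is a function
$f:\mcf{Y}^n\to[0,nc]$ such that
\begin{enumerate}
\item $2^{-f}$ is a distribution on $\mcf{Y}^n$;
\item $p\le 2^{2\Delta-f}$ pointwise;
\item $\Pr\{\abs{f(Y^n)-\E f(Y^n)}>\Delta\}\le\beta$ whenever $Y^n$ has
independent coordinates.
\end{enumerate}
\end{lemma}
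\begin{IEEEproof}
Let $T$ be the channel on $\mcf{Y}$ that keeps a letter with probability $1-1/L$
and otherwise redraws it uniformly. Its entries lie in $[2^{-c},1]$. Define $f$ by
\[
2^{-f(y^n)}\defn\sum_{u^n\in\mcf{Y}^n}p(u^n)\prod_{i=1}^nT(y_i|u_i).
\]
Then $0\le f\le nc$ and 1) holds. The term $u^n=y^n$ alone is at least
$(1-1/L)^np(y^n)\ge4^{-n/L}p(y^n)$, which gives 2).

Changing one letter of $y^n$ changes each term of the sum by a factor of at most
$2^c$, and hence changes $f$ by at most $c$. Now 3) is the bounded differences
inequality~\cite{Azuma}, proved as follows. By independence, the martingale
differences $\xi_i\defn\E[f(Y^n)|Y^i]-\E[f(Y^n)|Y^{i-1}]$ satisfy
$\abs{\xi_i}\le c$. By convexity,
$\E[e^{t\xi_i}|Y^{i-1}]\le\cosh(tc)\le e^{t^2c^2/2}$, so
$\E e^{t(f-\E f)}\le e^{nt^2c^2/2}$. Markov's inequality with
$t=\pm\Delta/(nc^2)$ bounds each tail by $e^{-\Delta^2/(2nc^2)}=\beta/2$.
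\end{IEEEproof}

\begin{lemma}\label{lem:image}
Let $p$ and $f$ be as in Lemma~\ref{lem:smooth}. Let $X^n$ have support $A$, and
let $Y^n$ be its output over $P^n_{Y|X}$. Suppose that
$P_{Y^n}\le2^{2\Delta}p$ pointwise and that, for some real $b$,
\[
b\le\E[f(Y^n)|X^n=x^n]\le b+\Delta\qquad\text{for all }x^n\in A .
\]
Then
\begin{align}
b-4\Delta&\le H(Y^n)\le b+\Delta,\label{eq:H}\\
b-6\Delta&\le\log g^n_{Y|X}(A,\eta)\le b+2\Delta
\qquad\text{for all }\eta\in[2\beta,1-\beta].\label{eq:g}
\end{align}
\end{lemma}
\begin{IEEEproof}
We have $P_{Y^n}\le2^{4\Delta-f}$, so $H(Y^n)\ge\E f(Y^n)-4\Delta$. Since
$2^{-f}$ is a distribution, nonnegativity of divergence gives
$H(Y^n)\le\E f(Y^n)$. This proves~\eqref{eq:H}.

Let $G\defn\{y^n:b-\Delta\le f(y^n)\le b+2\Delta\}$. Given $X^n=x^n$ the output
letters are independent, so $P^n_{Y|X}(G|x^n)\ge1-\beta$ for every $x^n\in A$.
Thus $G$ is an $\eta$-image of $A$, and $\abs{G}\le2^{b+2\Delta}$ because
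$2^{-f}$ sums to one. Conversely, every $\eta$-image $B$ of $A$ satisfies
\[
2^{-\Delta}\le\beta\le\eta-\beta\le P_{Y^n}(B\cap G)\le\abs{B}\,2^{5\Delta-b}.
\]
This proves~\eqref{eq:g}.
\end{IEEEproof}

\section{Equal-image-size source partitioning}\label{sec:mt}

We now build the partition, first at a fixed length $n$. Put
$D\defn2^J(K+1)+1$, and note that $D\ge3$.

\begin{lemma}\label{lem:main}
Let $R\ge1$, let $L\ge2$ be an integer, and let $n\ge2DL$. Put
$c\defn R+\log(L\max_k\abs{\mcf{Y}_k})$ and define $\Delta,\beta$
by~\eqref{eq:par}. Every source has a partitioning index $V$ with at most
$(L+1)^D$ values, including an exceptional value $v_0$ with
$P_V(v_0)<2^{-nR}$, such that the following hold for all $v\ne v_0$ and
$S\subseteq[1:J]$.
\begin{enumerate}
\item For all $k\in[1:K]$, $m\in\mcf{M}_S(v)$ and $\eta\in[2\beta,1-\beta]$,
\[
\abs{\log g^n_{Y_k|X}(A_{M_S=m,V=v},\eta)-H(Y_k^n|M_S,V=v)}\le7\Delta .
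\]
\item If every point of $\Omega$ has probability at least $2^{-nR}$, then
$P_V(v_0)=0$ and
\[
0\le\log\abs{\mcf{M}_S(v)}-H(M_S|V=v)\le3\Delta .
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
\emph{Label.} Let $P$ be the distribution of $Z$. Each $S\subseteq[1:J]$
partitions $\Omega$ into the nonempty sets $F=\{M_S=m\}$, which we call
$S$-fibers. Let $p_{F,k}$ be the distribution of $Y_k^n$ given $Z\in F$, and let
$f_{F,k}$ be the function that Lemma~\ref{lem:smooth} assigns to it. For $z$ in
the $S$-fiber $F$, define the scores
\[
s_{S,0}(z)\defn\min\{-\log P(F),\,nc\},\qquad
s_{S,k}(z)\defn\E[f_{F,k}(Y_k^n)|Z=z],\quad k\in[1:K].
\]
There are $D-1$ scores, all in $[0,L\Delta]$. Put two points in the same class if
they have the same value of $\lfloor s_{S,k}/\Delta\rfloor$ for every $S$ and
every $k\in[0:K]$. There are at most $N\defn(L+1)^{D-1}$ classes.

\emph{Prune.} Apply Lemma~\ref{lem:prune} with $r=2^J$ and
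$\theta=2^{-2\Delta}$. Since
$\log(rN)=J+(D-1)\log(L+1)\le2Dc\le\Delta$, we get
$P(\Omega\setminus\Omega')\le2^{-\Delta}$. Call the nonempty intersections of
$\Omega'$ with the classes \emph{cells}. Whenever a fiber $F$ meets a cell $E$,
\begin{equation}\label{eq:dense}
2^{-2\Delta}P(F)\le P(E\cap F)\le P(F).
\end{equation}

\emph{Check the cells.} Fix a cell $E$, to be used as an event $\{V=v\}$. Fix
also $S$ and $k\in[1:K]$. There is a number $b$ with $b\le s_{S,k}<b+\Delta$ on
all of $E$. Let $F=\{M_S=m\}$ meet $E$. By~\eqref{eq:dense}, the distribution of
$Y_k^n$ given $Z\in E\cap F$ is at most $2^{2\Delta}p_{F,k}$ pointwise. So
Lemma~\ref{lem:image} applies, with $f=f_{F,k}$, to $X^n$ conditioned on
$Z\in E\cap F$. It gives
\begin{align*}
b-4\Delta&\le H(Y_k^n|M_S=m,V=v)\le b+\Delta,\\
b-6\Delta&\le\log g^n_{Y_k|X}(A_{M_S=m,V=v},\eta)\le b+2\Delta .
\end{align*}
The number $b$ does not depend on $m$. Averaging the first line over $m$ and
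comparing with the second proves 1) for $E$.

Under the hypothesis of 2), $s_{S,0}=-\log P(F)$ on each $S$-fiber $F$. Any two
$S$-fibers that meet $E$ therefore have probabilities within a factor $2^\Delta$.
By~\eqref{eq:dense}, $M_S$ is $2^{3\Delta}$-uniform on $\mcf{M}_S(v)$ given
$V=v$. Each of its values then has probability at most
$2^{3\Delta}/\abs{\mcf{M}_S(v)}$, which gives the entropy bound in 2).

\emph{Repeat.} If $\Omega\setminus\Omega'$ is nonempty, run the same construction
on $Z$ conditioned on this set, and continue for at most $L$ rounds in all. The
conditioning does not alter the distribution within any later cell, and it
preserves the hypothesis of 2). The final remainder has probability at most
$2^{-L\Delta}=2^{-nc}<2^{-nR}$, so it is empty under that hypothesis. Let $V$ name
the cell that contains $Z$, with $V=v_0$ on the remainder. Then $V$ has at most
$LN+1\le(L+1)^D$ values.
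\end{IEEEproof}

Except for its last sentence and the sharper bound on $\abs{\mcf{V}^*}$, the next
statement is~\cite[Theorem~18]{GW15}.

\begin{theorem}\label{thm:main}
\textbf{(Equal-image-size source partitioning)}
Fix $\eta\in(0,1)$ and $\gamma_n\ge1$ with $n(\gamma_n-1)\to0$. There is a
sequence $\lambda_n\to0$ with the following property. Let $X^n$ be
$\gamma_n$-uniform on an arbitrary $A\subseteq\mcf{X}^n$, and let $M_1,\dots,M_J$
be partitioning indices of $A$, that is, functions of $X^n$. Then $A$ has a
partitioning index $V^*$, over a set $\mcf{V}^*$ of size at most $n=o(n^2)$, such
that for all $S\subseteq[1:J]$ and $v\in\mcf{V}^*$ there is a set
$\tilde{\mcf{M}}_S(v)\subseteq\mcf{M}_S(v)$ with
\begin{enumerate}
\item $\frac1n\log g^n_{Y_k|X}(A_{M_S=m,V^*=v},\eta)
\le\frac1nH(Y_k^n|M_S,V^*=v)+\lambda_n$ for all $k\in[1:K]$ and
$m\in\mcf{M}_S(v)$;
\item $\big|\frac1n\log|\tilde{\mcf{M}}_S(v)|-\frac1n\log|\mcf{M}_S(v)|\big|
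\le\lambda_n$;
\item $\big|\frac1nH(M_S|V^*=v)-\frac1n\log|\tilde{\mcf{M}}_S(v)|\big|
\le\lambda_n$;
\item $\big|\frac1nH(Y_k^n|M_S,V^*=v)
-\frac1n\log g^n_{Y_k|X}(A_{M_S=m,V^*=v},\eta)\big|\le\lambda_n$ for all
$k\in[1:K]$ and $m\in\tilde{\mcf{M}}_S(v)$.
\end{enumerate}
Moreover, one can take $\tilde{\mcf{M}}_S(v)=\mcf{M}_S(v)$ and
$\lambda_n=O(n^{-1/D}\log n)$.
\end{theorem}
\begin{IEEEproof}
Take $Z=X^n$, $R=1+\log\abs{\mcf{X}}$ and $L=\lfloor n^{1/D}\rfloor-1$. Since
$D\ge3$, we have $\beta\to0$. So for all $n$ beyond a threshold that does not
depend on $A$ or on the messages, we have $L\ge2$, $n\ge2DL$,
$\eta\in[2\beta,1-\beta]$ and $\gamma_n\le2^n$. Every point of $A$ then has
probability at least $1/(\gamma_n\abs{A})\ge2^{-nR}$. Let $V^*$ be the index given
by Lemma~\ref{lem:main}. It has at most $n$ values, and the exceptional value
does not occur. Put $\tilde{\mcf{M}}_S(v)\defn\mcf{M}_S(v)$ and
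$\lambda_n\defn7c/L=O(n^{-1/D}\log n)$. Part 1) of the lemma gives 1) and 4),
part 2) gives 3), and 2) is trivial.

For the finitely many smaller $n$, take $V^*$ constant,
$\tilde{\mcf{M}}_S(v)=\mcf{M}_S(v)$, and
$\lambda_n=\log\max\{\abs{\mcf{X}},\abs{\mcf{Y}_1},\dots,\abs{\mcf{Y}_K}\}$. All
the normalized quantities in 1)--4) lie in $[0,\lambda_n]$.
\end{IEEEproof}

\section{Strong Fano's inequalities}\label{sec:fanos}

The proof of the partitioning theorem is now complete. We add its main
application, which also becomes shorter: Lemma~\ref{lem:main} allows any source
distribution, has no exceptional messages, and holds for a whole range of $\eta$.
The packing argument below is the one in~\cite[proof of Theorem~19]{GW15}.

Let $M_1,\dots,M_J$ have any joint distribution on finite sets, and let $X^n$ be
produced from them by a possibly stochastic encoder. Receiver $k$ estimates
$M_{S_k}$ with a possibly stochastic decoder $\Phi_k$. Take $Z=(M_{[1:J]},X^n)$
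and put $\sigma_k(z)\defn\Pr\{\Phi_k(Y_k^n)=M_{S_k}|Z=z\}$.

\begin{theorem}\label{thm:fano}
Let $\alpha_n\in(0,1]$ satisfy $\frac1n\log\alpha_n\to0$. There is a sequence
$\zeta_n\to0$ such that, for all large $n$, every code has a partitioning index
$Q$ with at most $2^Kn$ values, including a value $q_0$ with
$P_Q(q_0)\le(2\abs{\mcf{X}})^{-n}$, that has the following property. If
$\sigma_k(z)\ge\alpha_n$ and $q=Q(z)\ne q_0$, then for all
$T\subseteq[1:J]\setminus S_k$,
\begin{equation}\label{eq:fano}
\frac1n\log\frac{\abs{\mcf{M}_{S_k\cup T}(q)}}{\abs{\mcf{M}_T(q)}}
\le\frac1nI(M_{S_k};Y_k^n|M_T,Q=q)+\zeta_n .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Write $\alpha=\alpha_n$. Take $R=1+\log\abs{\mcf{X}}$ and
\[
L=\Big\lfloor\min\Big\{n^{1/D}-1,\ \sqrt{n/(2\ln(16/\alpha))}\Big\}\Big\rfloor .
\]
Then $L\to\infty$ and $\beta\le\alpha/8$, so both $\alpha/4$ and $1-\alpha/4$ lie
in $[2\beta,1-\beta]$. Split $\Omega$ into at most $2^K$ parts according to the
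set $\{k:\sigma_k(z)\ge\alpha\}$. Apply Lemma~\ref{lem:main} to $Z$ conditioned on
each part, and merge the exceptional values into $q_0$. This defines $Q$.

Let $k$, $q$ and $T$ be as in the statement, so that $\sigma_k\ge\alpha$ on all of
$\{Q=q\}$. Fix $m_T\in\mcf{M}_T(q)$, and let $B$ be a smallest
$(1-\alpha/4)$-image of $A_{M_T=m_T,Q=q}$. For each $m$ with
$(m,m_T)\in\mcf{M}_{S_k\cup T}(q)$, put
\[
B_m\defn\{y^n\in B:\Pr\{\Phi_k(y^n)=m\}\ge\alpha/2\}.
\]
Every $x^n\in A_{M_{S_k\cup T}=(m,m_T),Q=q}$ satisfies
$\alpha\le P^n_{Y_k|X}(B_m|x^n)+\alpha/4+\alpha/2$, so $B_m$ is an
$(\alpha/4)$-image of that set. No $y^n$ lies in more than $2/\alpha$ of the sets
$B_m$, so $\sum_m\abs{B_m}\le2\abs{B}/\alpha$. Part 1) of Lemma~\ref{lem:main}
bounds $\abs{B}$ from above and each $\abs{B_m}$ from below. It follows that the
number of such $m$ is at most
\[
\frac2\alpha\,2^{H(Y_k^n|M_T,Q=q)-H(Y_k^n|M_{S_k\cup T},Q=q)+14\Delta}.
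\]
Summing over $m_T$ gives~\eqref{eq:fano} with
$\zeta_n=14c/L+\frac1n\log(2/\alpha)\to0$.
\end{IEEEproof}

Since $Q$ is a function of $Z$, the variables $Q$, $X^n$, $Y_k^n$ form a Markov
chain. If all maximum errors, in the sense of~\cite{GW15}, are at most
$1-\alpha_n$, then $\sigma_k\ge\alpha_n$ everywhere and~\eqref{eq:fano} holds for
every $q\ne q_0$. If receiver $k$ has average error $\epsilon_k$, then
$\Pr\{\sigma_k(Z)\ge\alpha_n\}\ge1-\epsilon_k-\alpha_n$. So~\eqref{eq:fano} holds
on a set of values $q$ of probability at least
$1-\epsilon_k-\alpha_n-(2\abs{\mcf{X}})^{-n}$. For finite message sets, these are
the necessary conditions of~\cite[Theorem~19, Corollary~20 and
Theorem~23]{GW15}, with $O(n)$ subsets in place of $O(n^5)$.

\section{Concluding remarks}\label{sec:conclusion}

We obtained equal-image-size source partitioning by sorting source sequences
according to finitely many scores and pruning the resulting classes. Because a
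score is attached to each individual sequence, it survives passage to subsets and
intersections. This is what removes the induction over channels and the analysis
of damaged messages.

The number of subsets in Lemma~\ref{lem:main} depends only on $L$, $J$ and $K$,
and the normalized error is $O(L^{-1}\log L)$. Hence any fixed accuracy is reached
with a number of subsets that does not grow with $n$. Likewise,
Theorem~\ref{thm:main} holds, with some $\lambda_n\to0$, when the bound $n$ on
$\abs{\mcf{V}^*}$ is replaced by any sequence of positive integers tending to
infinity. We have not tried to optimize the trade-off between these two
quantities.

\begin{thebibliography}{10}

\bibitem{GW15}
E.~Graves and T.~F. Wong, ``Equal-image-size source partitioning: Creating strong
Fano's inequalities for multi-terminal discrete memoryless channels,''
arXiv:1512.00824, 2015.

\bibitem{AGK}
R.~Ahlswede, P.~G\'acs, and J.~K\"orner, ``Bounds on conditional probabilities
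with applications in multi-user communication,'' \emph{Z.
Wahrscheinlichkeitstheorie verw. Gebiete}, vol.~34, pp.~157--177, 1976.

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for
Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.

\bibitem{GW14}
E.~Graves and T.~F. Wong, ``Equating the achievable exponent region to the
achievable entropy region by partitioning the source,'' in \emph{Proc. IEEE Int.
Symp. Inf. Theory}, 2014. arXiv:1404.6585.

\bibitem{GW18}
E.~Graves and T.~F. Wong, ``Inducing information stability and applications
thereof to obtaining information theoretic necessary conditions directly from
operational requirements,'' arXiv:1806.05589, 2018.

\bibitem{Cao}
D.~Cao, ``Second-order image characterization with distortion and secrecy,''
arXiv:2610.09472, 2026.

\bibitem{PV}
Y.~Polyanskiy and S.~Verd\'u, ``Empirical distribution of good channel codes with
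non-vanishing error probability,'' \emph{IEEE Trans. Inf. Theory}, vol.~60,
no.~1, pp.~5--21, 2014. arXiv:1309.0141.

\bibitem{LvHV}
J.~Liu, R.~van Handel, and S.~Verd\'u, ``Second-order converses via reverse
hypercontractivity,'' arXiv:1812.10129, 2018.

\bibitem{ANSTV}
N.~Alon, I.~Newman, A.~Shen, G.~Tardos, and N.~Vereshchagin, ``Partitioning
multi-dimensional sets in a small number of `uniform' parts,'' \emph{European J.
Combin.}, vol.~28, pp.~134--144, 2007.

\bibitem{Azuma}
K.~Azuma, ``Weighted sums of certain dependent random variables,''
\emph{T\^ohoku Math. J.}, vol.~19, pp.~357--367, 1967.

\end{thebibliography}

\end{document}
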